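\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Fefferman--Stein Theorem on Ahlfors Regular Sets and the Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E\subset\R^{n+1}$ be an unbounded uniformly rectifiable set of dimension $n$. When $E$ is close to a hyperplane, it is known that the Riesz transforms characterize the Hardy space $H^1(E)$ and give the Fefferman--Stein decomposition of $\BMO(E)$. We determine the planar sets for which these statements are true. They hold if and only if the $L^p$ Dirichlet problem is solvable in $\R^2\setminus E$ for some finite $p$, that is, if and only if $\R^2\setminus E$ satisfies the weak local John condition. For every $n\ge2$, we prove that solvability remains necessary but is no longer sufficient. The counterexample is a union of disjoint spheres.
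\end{abstract}

\section{Introduction}\label{s1}

Given a closed set $E\subset\R^{n+1}$, $n\ge1$, let $\sigma$ be the restriction of the Hausdorff measure $\cH^n$ to $E$. We call $E$ \emph{regular} if $\sigma(B(x,r))$ is comparable to $r^n$ for all $x\in E$ and $r\in(0,\infty)$. In particular, regular sets in this article are unbounded. Let $K(X):=c_nX/|X|^{n+1}$, normalized so that $\operatorname{div}K$ is the Dirac mass at $0$. The Riesz transform $R=(R_1,\dots,R_{n+1})$ on $E$ is
$$Rf(x):=\lim_{\ep\to0}R_\ep f(x),\qquad R_\ep f(x):=\int_{|x-y|>\ep}K(x-y)f(y)\,d\sigma(y).$$
The operators $R_\ep$ are uniformly bounded on $L^2(\sigma)$ exactly when the regular set $E$ is uniformly rectifiable \cite{DS,MMV,NTV}. In that case the limit exists almost everywhere for $f\in L^1(\sigma)$, the operator $R_*:=\sup_\ep|R_\ep|$ is of weak type $(1,1)$, and $R$ maps the atomic Hardy space $H^1(E)$ of \cite{CW} boundedly into $L^1(\sigma)$; see \cite[Section 2.3]{GHA}. By duality, each $R_j$ maps $L^\infty(\sigma)$ into $\BMO(E)$.

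Fefferman and Stein \cite{FS} proved that, if $E$ is a hyperplane, then
\begin{equation}\label{RC}
H^1(E)=\{f\in L^1(\sigma):\ Rf\in L^1(\sigma)\}
\end{equation}
and
\begin{equation}\label{FS}
\BMO(E)=\Big\{g_0+\sum_{j=1}^{n+1}R_jg_j:\ g_0,\dots,g_{n+1}\in L^\infty(\sigma)\Big\}.
\end{equation}
Uchiyama \cite{U} later gave a constructive proof. On any uniformly rectifiable set, the closed range theorem shows that \eqref{FS} is equivalent to the estimate
\begin{equation}\label{AP}
\|h\|_{H^1(E)}\le C\big(\|h\|_{L^1(\sigma)}+\|Rh\|_{L^1(\sigma)}\big)\quad\text{for all }h\in H^1(E).
\end{equation}
Moreover, \eqref{RC} implies \eqref{AP} by the open mapping theorem, since the weak type bound makes the right-hand side of \eqref{RC} a Banach space.

For curved sets, Fabes and Kenig \cite{FK} proved the analogue of \eqref{RC} on compact $C^1$ surfaces. In the plane, the related Hardy spaces were studied by David \cite{Da} for chord-arc curves and by Zinsmeister \cite{Z} for subsets of a line. Recently, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite{MMM} raised the question of the validity of \eqref{RC} and \eqref{FS} on general surfaces. They proved both for boundaries of Ahlfors regular domains whose unit normal has small mean oscillation. Their main tool is the solvability of the Dirichlet problem, and it is not apparent whether this tool has any intrinsic connection with the question.

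We answer the question for all regular sets in the plane, and show that the answer changes in higher dimensions. Some definitions are needed first. Let $\Omega:=\R^{n+1}\setminus E$, which need not be connected, and $\delta(X):=\dist(X,E)$. Write $\omega^X$ for harmonic measure with pole at $X\in\Omega$, and $Pg(X):=\int g\,d\omega^X$. For an aperture $a\ge2$ and $x\in E$, put
$$\Gamma(x):=\{Y\in\Omega:\ |Y-x|<a\delta(Y)\},\qquad Nu(x):=\sup_{\Gamma(x)}|u|.$$

\begin{definition}
Let $E$ be regular.

(i) For $p\in(1,\infty)$, we say that $(D_p)$ holds if $\|N(Pg)\|_{L^p(\sigma)}\le C\|g\|_{L^p(\sigma)}$ for all Borel functions $g\ge0$ on $E$. This property does not depend on $a$.

(ii) The set $\Omega$ satisfies the \emph{weak local John condition} if there is a constant $A\ge2$ with the following property. For each $X\in\Omega$ there is a Borel set $F\subset E\cap B(X,A\delta(X))$, with $\sigma(F)\ge\delta(X)^n/A$, such that every $y\in F$ is joined to $X$ by a curve on which the arc length from $y$ to any point $Z$ is at most $A\delta(Z)$.
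\end{definition}

We use the following theorem of Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite[Theorem 1.1]{AHMMT}, valid for all $n\ge1$. Its corkscrew hypothesis is automatic for $\Omega=\R^{n+1}\setminus E$.
\begin{equation}\label{AHMMT}
\parbox{0.85\textwidth}{For a regular set $E$, $(D_p)$ holds for some $p<\infty$ if and only if harmonic measure is locally in weak-$A_\infty$, and if and only if $E$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition.}
\end{equation}

Our first result is the planar characterization.

\begin{theorem}\label{t1}
Let $E\subset\R^2$ be regular and uniformly rectifiable. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the characterization \eqref{RC} holds;
\item[\rm(ii)] the decomposition \eqref{FS} holds;
\item[\rm(iii)] $(D_p)$ holds for some $p<\infty$;
\item[\rm(iv)] $\R^2\setminus E$ satisfies the weak local John condition.
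\end{enumerate}
\end{theorem}

It is a consequence of the next theorem, in which $n/(n-1):=\infty$ when $n=1$.

\begin{theorem}\label{t2}
Let $n\ge1$ and let $E\subset\R^{n+1}$ be regular and uniformly rectifiable.
\begin{enumerate}
\item[\rm(i)] If \eqref{FS} holds, then $(D_p)$ holds for some $p<\infty$.
\item[\rm(ii)] If $(D_p)$ holds for some $p<n/(n-1)$, then \eqref{RC} and \eqref{FS} hold.
\end{enumerate}
\end{theorem}

One might expect the restriction on $p$ in (ii) to be a defect of the method. In fact it cannot be dropped in any dimension $n\ge2$.

\begin{theorem}\label{t3}
For every $n\ge2$ there is a regular, uniformly rectifiable set $E\subset\R^{n+1}$, which is a locally finite union of disjoint spheres, such that $(D_p)$ holds for some $p<\infty$, but both \eqref{RC} and \eqref{FS} fail.
\end{theorem}

\begin{remark}
(i) Theorem \ref{t1} assumes no flatness, connectedness or orientation of $E$. Condition (iv) does not follow from uniform rectifiability, as the example of Bishop and Jones \cite{BJ} shows.

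(ii) For $n\ge2$ we do not obtain a geometric characterization. Theorems \ref{t2} and \ref{t3} show that the correct condition is strictly stronger than the weak local John condition.

(iii) The proof of Theorem \ref{t2}(ii) follows the subharmonicity method of Stein and Weiss \cite{SW}, as do \cite{FK,MMM}. Theorem \ref{t3} rests on a phenomenon discovered by Wolff \cite{W} and developed in \cite{BW,AK}: in three or more dimensions, harmonic gradients can be made to vanish on large boundary sets. We prove the version that we need in Proposition \ref{correct}.
\end{remark}

We end with notation. All functions are real-valued or $\R^{n+1}$-valued. We write $A\ls B$ if $A\le CB$ with $C$ depending only on $n$ and the constants in the hypotheses, and $A\sim B$ if also $B\ls A$. The norm of $L^p(\sigma)$ is $\|\cdot\|_p$, and $M$ is the uncentered Hardy--Littlewood maximal operator on $E$. For $x\in E$ and $r>0$, let $\psi_{x,r}:=\chi_{E\cap B(x,r)}/\sigma(B(x,r))$.

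\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s2}

In this section $E$ is regular. The standard boundary estimate for harmonic measure (see \cite{An,Bo}) gives $\alpha>0$ such that
\begin{equation}\label{decay}
\omega^X\big(B(X,\Lambda\delta(X))\big)\ge1-C\Lambda^{-\alpha}\qquad(X\in\Omega,\ \Lambda\ge2).
\end{equation}
Thus $\omega^X$ is a probability measure, every point of $E$ is regular for the Dirichlet problem, and infinity is negligible. In particular, the maximum principle holds for subharmonic functions bounded above on open subsets of $\Omega$, with no condition at infinity. We fix the aperture $a$ so large that $\Delta_X:=E\cap B(X,a\delta(X))$ satisfies
\begin{equation}\label{half}
\omega^X(\Delta_X)\ge1/2.
\end{equation}
Note that $\sigma(\Delta_X)\sim\delta(X)^n$, and that $x\in\Delta_X$ if and only if $X\in\Gamma(x)$.

We need three lemmas. The first is essentially due to Bennewitz and Lewis \cite{BL}. We include a proof of the form used here.

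\begin{lemma}\label{BL}
Suppose that there are $A\ge2$ and $\eta,c_0\in(0,1)$ such that, for all $X\in\Omega$ and all Borel sets $U\subset E$,
\begin{equation}\label{BLhyp}
\sigma\big(U\cap B(X,A\delta(X))\big)\le\eta\,\delta(X)^n\quad\Longrightarrow\quad\omega^X(U)\le1-c_0.
\end{equation}
Then $(D_p)$ holds for some $p<\infty$.
\end{lemma}

\begin{proof}
Let $F\subset E$ be relatively open. For $X\in\R^{n+1}$, set
$$\Theta(X):=\sup_{r>\delta(X)}r^{-n}\sigma(F\cap B(X,r)).$$
Then $\Theta\sim M\chi_F$ on $E$, and
\begin{equation}\label{theta}
\Theta(Y)\le\big(1+|X-Y|/\delta(Y)\big)^n\,\Theta(X)\qquad(Y\in\Omega,\ X\in\R^{n+1}).
\end{equation}
Hence $\Theta$ is continuous in $\Omega$. There is $t_0>0$, independent of $F$, such that $\Theta\ge t_0$ at all points of $\Omega$ close enough to a given point of $F$. Put $H(t):=\sup\{\omega^X(F):X\in\Omega,\ \Theta(X)\le t\}$, with $\sup\emptyset:=0$.

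Fix $t\in(0,t_0)$. Choose $\Lambda$ so that the right-hand side of \eqref{decay} is at least $1-c_0/2$, and let
$$V:=\{X\in\Omega:\Theta(X)<t\},\qquad U:=\{x\in E:\Theta(x)\ge(1+\Lambda)^{-n}t\}.$$
If $Y\in\Omega\cap\partial V$, then $\Theta(Y)=t$. By \eqref{theta}, $E\cap B(Y,\Lambda\delta(Y))\subset U$, so $\omega^Y(U)\ge1-c_0/2$. The rest of $\partial V$ lies in $E\setminus F$. Applying the maximum principle to the harmonic measures of compact subsets of $F$, we get
$$\omega^X(F)\le\frac{H(t)}{1-c_0/2}\,\omega^X(U)\qquad(X\in V).$$

Now let $\Theta(X)\le\kappa t$, where $\kappa$ is a small constant, and let $x\in U\cap B(X,A\delta(X))$. The radii $r\ge\delta(X)$ contribute at most $(1+A)^n\kappa t$ to the supremum defining $\Theta(x)$. So, if $\kappa$ is small, $M\chi_{F'}(x)\gs t$, where $F':=F\cap B(X,(A+1)\delta(X))$. By the weak type inequality,
$$\sigma\big(U\cap B(X,A\delta(X))\big)\ls\sigma(F')/t\ls\kappa\,\delta(X)^n.$$
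Thus \eqref{BLhyp} applies for small $\kappa$, and $H(\kappa t)\le\frac{1-c_0}{1-c_0/2}H(t)$. Iteration gives $H(t)\ls t^\theta$ for some $\theta\in(0,1)$.

By \eqref{theta}, it follows that $N(P\chi_F)\ls(M\chi_F)^\theta$. Hence $\|N(P\chi_F)\|_p^p\ls\sigma(F)$ for every $p>1/\theta$. This extends to Borel sets $F$ by outer regularity, and Marcinkiewicz interpolation gives $(D_p)$ for $p>1/\theta$.
\end{proof}

The test function in the next lemma is the one used in \cite{DKP,HL}.

\begin{lemma}\label{test}
Let $x\in E$ and $r>0$, and let $\phi\ge0$ satisfy $\phi-\psi_{x,r}\in H^1(E)$. Then, for all Borel sets $U\subset E$ and all $\gamma\in(0,1)$,
$$\int_U\phi\,d\sigma\ls\gamma\|\phi-\psi_{x,r}\|_{H^1(E)}+e^{1/\gamma}r^{-n}\sigma(U).$$
\end{lemma}

\begin{proof}
We may assume $0<\sigma(U)<\infty$. Let $b:=\max\{0,1+\gamma\log M\chi_U\}$. Then $\chi_U\le b\le1$ almost everywhere, and $\|b\|_{\BMO(E)}\ls\gamma$ by the Coifman--Rochberg theorem \cite{CR}. The weak type inequality gives $\int b\,d\sigma\ls e^{1/\gamma}\sigma(U)$. Now write $\int b\phi\,d\sigma=\int b(\phi-\psi_{x,r})\,d\sigma+\int b\psi_{x,r}\,d\sigma$ and use duality.
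\end{proof}

For $\ep>0$, let $K_\ep(X):=c_nX/\max\{|X|,\ep\}^{n+1}$.

\begin{lemma}\label{kernel}
Let $E$ be uniformly rectifiable. For all $\ep>0$, $y\in E$ and $X\in\Omega$,
\begin{gather}
\|R\psi_{y,\ep}-K_\ep(\cdot-y)\|_1\ls1,\label{k1}\\
\Big\|K_\ep(\cdot-X)-\int K_\ep(\cdot-y)\,d\omega^X(y)\Big\|_1\ls1.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{k1}, on $B(y,2\ep)$ use the $L^2$ bound for $R$ and $|K_\ep|\ls\ep^{-n}$. At a point $x$ outside this ball, the difference is $O(\ep|x-y|^{-n-1})$.

For \eqref{k2}, fix $x\in E$ and consider
$$v(X):=K_\ep(x-X)-\int K_\ep(x-y)\,d\omega^X(y).$$
This function is continuous, satisfies $|v|\ls\ep^{-n}$, and tends to $0$ at $E$. It is harmonic in $\Omega\setminus\overline{B(x,\ep)}$. On $\Omega\cap\overline{B(x,\ep)}$ we have $\omega^X(B(x,(a+1)\ep))\ge1/2$, by \eqref{half}. The maximum principle therefore gives
$$|v(X)|\ls\ep^{-n}\,\omega^X\big(B(x,(a+1)\ep)\big)\qquad(X\in\Omega).$$
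Integrating with respect to $d\sigma(x)$ and using Fubini's theorem, we obtain \eqref{k2}.
\end{proof}

We can now prove the two theorems.

\begin{proof}[\bf Proof of Theorem \ref{t2}]
(i) Fix $X\in\Omega$. Let $r:=\delta(X)$ and choose $x_0\in E$ with $|X-x_0|=r$. For $\ep\in(0,r)$, put
$$\phi_\ep:=\int\psi_{y,\ep}\,d\omega^X(y),\qquad h_\ep:=\phi_\ep-\psi_{x_0,r}.$$
Telescoping along balls with doubling radii gives
$$\|\psi_{y,\ep}-\psi_{x_0,r}\|_{H^1(E)}\ls\log\big(2+(r+|y-x_0|)/\ep\big),$$
which is $\omega^X$-integrable by \eqref{decay}. Hence $h_\ep\in H^1(E)$ and
\begin{align*}
Rh_\ep={}&\int\big[R\psi_{y,\ep}-K_\ep(\cdot-y)\big]\,d\omega^X(y)+\Big[\int K_\ep(\cdot-y)\,d\omega^X(y)-K_\ep(\cdot-X)\Big]\\
&+\big[K_\ep(\cdot-X)-K_r(\cdot-x_0)\big]+\big[K_r(\cdot-x_0)-R\psi_{x_0,r}\big].
\end{align*}
At $x\in E$, the third term is $O(r(r+|x-x_0|)^{-n-1})$, because $|x-X|\ge r>\ep$. The other three terms are controlled by Lemma \ref{kernel}. Thus $\|Rh_\ep\|_1\ls1$. Since $\|h_\ep\|_1\le2$, \eqref{AP} gives $\|h_\ep\|_{H^1(E)}\ls1$, uniformly in $\ep$ and $X$.

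If $U\subset E$ is relatively open, then Fatou's lemma and Lemma \ref{test} show that
$$\omega^X(U)\le\liminf_{\ep\to0}\int_U\phi_\ep\,d\sigma\ls\gamma+e^{1/\gamma}r^{-n}\sigma(U).$$
By outer regularity, $\omega^X(U)$ obeys this bound for all Borel sets $U$. Choose first $\gamma$ and then $\eta$ small. Then $\sigma(U\cap\Delta_X)\le\eta r^n$ implies $\omega^X(U\cap\Delta_X)\le1/4$, and hence $\omega^X(U)\le3/4$ by \eqref{half}. Lemma \ref{BL} completes the proof of (i).

(ii) Choose $q>0$ with $(n-1)/n\le q<1/p$. Interpolation with $L^\infty$ shows that $(D_{1/q})$ holds. Let $f,Rf\in L^1(\sigma)$, and define
$$\cF(Y):=\int K(Y-y)f(y)\,d\sigma(y)\qquad(Y\in\Omega).$$
Locally $\cF$ is the gradient of a harmonic function, so $|\cF|^q$ is subharmonic \cite{SW}. If $Y\in\Gamma(x)$ and $t:=|Y-x|$, the size and smoothness of $K$ give
$$|\cF(Y)-R_tf(x)|\ls\int\frac{t\,|f(y)|}{(t+|x-y|)^{n+1}}\,d\sigma(y).$$
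Therefore $N\cF\ls R_*f+Mf\in L^{1,\infty}(\sigma)$. Moreover, as $\ep\to0$, the functions
$$g_\ep(x):=\sup\{|\cF(Y)|^q:\ Y\in\Gamma(x),\ \delta(Y)\le\ep\}$$
decrease to a function $g_0$ with $g_0\ls(|Rf|+|f|)^q$ almost everywhere.

Since $g_\ep\in L^{1/q,\infty}(\sigma)\subset L^p(\sigma)+L^\infty(\sigma)$, property $(D_p)$ shows that $Pg_\ep$ is finite, hence harmonic. If $\delta(Y)\le\ep$, then $g_\ep\ge|\cF(Y)|^q$ on $\Delta_Y$, so $|\cF(Y)|^q\le2Pg_\ep(Y)$ by \eqref{half}. As $\cF$ is bounded on $\{\delta>\ep\}$, the maximum principle extends this inequality to all of $\Omega$. By dominated convergence, $|\cF|^q\le2Pg_0$. Now $(D_{1/q})$ gives
\begin{equation}\label{NF}
\|N\cF\|_1\ls\|g_0\|_{1/q}^{1/q}\ls\|f\|_1+\|Rf\|_1.
\end{equation}

It remains to pass from $N\cF$ to $H^1(E)$. Let $f^*(x)$ be the supremum of $|\int f\varphi\,d\sigma|$ over all $r>0$ and all Lipschitz functions $\varphi$ supported in $B(x,r)$ with $|\nabla\varphi|\le r^{-n-1}$. By the maximal characterization of $H^1$ \cite{MS}, it suffices to bound $\|f^*\|_1$. Since $\operatorname{div}\cF=f\sigma$ as distributions,
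$$f^*(x)\le\sup_{r>0}\ r^{-n-1}\int_{B(x,r)}|\cF|\,dY.$$
Put $s:=n/(n+1)$ and $O_\lambda:=\{N\cF>\lambda\}\cap B(x,(a+1)r)$. If $Y\in B(x,r)$ and $|\cF(Y)|>\lambda$, then $\Delta_Y\subset O_\lambda$. Applying Vitali's lemma to the balls $B(Y,a\delta(Y))$, we find that the set of such $Y$ has volume at most
$$C\sum_i\delta(Y_i)^{n+1}\le C\Big(\sum_i\delta(Y_i)^n\Big)^{1/s}\ls\sigma(O_\lambda)^{1/s}.$$
Using the inclusion $L^s\subset L^{s,1}$, we conclude that
$$\int_{B(x,r)}|\cF|\,dY\ls\int_0^\infty\sigma(O_\lambda)^{1/s}\,d\lambda\ls\Big(\int_{B(x,(a+1)r)}(N\cF)^s\,d\sigma\Big)^{1/s}.$$
Thus $f^*\ls[M((N\cF)^s)]^{1/s}$ and $\|f^*\|_1\ls\|N\cF\|_1$. Together with \eqref{NF}, this proves \eqref{RC} and \eqref{AP}, and hence \eqref{FS}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
We saw in Section \ref{s1} that (i) implies (ii). Theorem \ref{t2} with $n=1$ shows that (ii) implies (iii) and that (iii) implies (i). Finally, (iii) and (iv) are equivalent by \eqref{AHMMT}.
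\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s3}

Let $n\ge2$, and identify $\R^n$ with $\{x_{n+1}=0\}$. We shall push a positive measure onto smaller and smaller parts of $E$, while keeping its Riesz transform very small on the parts left behind. Those parts will nevertheless receive a fixed share of harmonic measure.

The \emph{field} of a measure $\mu$ is $K\mu:=K*\mu$. For $g\in C_c^\infty(\R^n)$, we write $Kg$ for the field of $g\,dx$ and $K_+g$ for its limit on $\R^n$ from above. Recall that $2K_+$ is the Fourier multiplier with symbol $(-i\xi/|\xi|,1)$. In the upper half-space $Kg$ is the Poisson integral of $K_+g$, and $|Kg|$ is even in $x_{n+1}$.

A \emph{wave} is a finite real linear combination of functions
$$x\mapsto\big(\xi\sin(\xi\cdot x+\beta),\ \cos(\xi\cdot x+\beta)\big)\in\R^{n+1},\qquad\xi\in\R^n,\ |\xi|=1,\ \beta\in\R.$$
We denote the mean value of an almost periodic function by $\langle\cdot\rangle$. The next lemma, a variant of Wolff's lemma \cite{W}, is the only place where $n\ge2$ is used.

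\begin{lemma}\label{wolff}
There are $\tau,\kappa>0$ and a continuous function $\Psi$ on $\R^{n+1}$, with $|z|^\tau/2\le\Psi(z)\le|z|^\tau$, such that for every $z\ne0$ some wave $G$ satisfies
$$|G|\le|z|/2,\qquad\langle\Psi(z+G)\rangle\le\Psi(z)-\kappa|z|^\tau.$$
\end{lemma}

\begin{proof}
Choose unit vectors $\xi_1,\xi_2,\xi_3\in\R^n$ with sum zero. Let $u:=\sum_j\cos(\xi_j\cdot x)$ and $w:=\sum_j\xi_j\sin(\xi_j\cdot x)$, so that $G_0:=(w,u)$ is a wave. We have $\langle u\rangle=0$ and $\langle u^2\rangle=\langle|w|^2\rangle=3/2$. In the cubic means, only terms with three distinct indices contribute. Hence
$$\langle u^3\rangle=6\cdot\tfrac14=\tfrac32,\qquad\langle u|w|^2\rangle=6\cdot(-\tfrac12)\cdot(-\tfrac14)=\tfrac34.$$
Expanding $\operatorname{Re}\log(1+\ep(u+i|w|))$, we obtain
$$\langle\log|e_{n+1}+\ep G_0|\rangle=\tfrac{\ep^3}{3}\langle u^3-3u|w|^2\rangle+O(\ep^4)=-\tfrac{\ep^3}{4}+O(\ep^4).$$
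Fix a small $\ep>0$ for which this is negative, and then $\gamma>0$ for which it is less than $-\gamma\pi^2$. Let $\vartheta(z)\in[0,\pi]$ be the angle between $z$ and $e_{n+1}$, and put
$$\Phi(z):=\log|z|-\gamma\vartheta(z)^2.$$

We claim that, for each unit vector $v$, there is a wave $G_v$ with $|G_v|\le1/2$ and $\langle\Phi(v+G_v)\rangle<\Phi(v)$. For $v=\pm e_{n+1}$, take $G_v=\pm\ep G_0$. Otherwise $v=(\xi\sin\vartheta,\cos\vartheta)$ with $|\xi|=1$ and $0<\vartheta<\pi$, and we take
$$G_v:=t\big(\xi\sin(\xi\cdot x+\vartheta),\ \cos(\xi\cdot x+\vartheta)\big)$$
with $t>0$ small. Identifying $(y\xi,y')$ with $y'+iy\in\mathbb C$, we have $v+G_v=e^{i\vartheta}(1+te^{i\xi\cdot x})$. Since $\log(1+te^{i\xi\cdot x})$ has mean zero,
$$\langle\Phi(v+G_v)\rangle=\Phi(v)-\gamma\big\langle[\arg(1+te^{i\xi\cdot x})]^2\big\rangle<\Phi(v).$$
This proves the claim.

As $\tau\downarrow0$, the quantity $\tau^{-1}\log\langle e^{\tau\Phi(z+G_v)}\rangle$ decreases to $\langle\Phi(z+G_v)\rangle$. So it is less than $\Phi(z)$ for all small $\tau$ and all $z$ in a closed neighborhood of $v$. Finitely many such neighborhoods cover the unit sphere. Hence $\Psi:=e^{\tau\Phi}$, with $\tau$ small, has the required properties for $|z|=1$. The general case follows by homogeneity.
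\end{proof}

\begin{proposition}\label{correct}
There is a constant $M_0$, depending only on $n$, with the following property. Let $Q\subset\R^n$ be an open cube, let $V:\overline Q\to\R^{n+1}$ be continuous with $|V|\le1$, and let $\eta\in(0,1)$. Then there is $g\in C_c^\infty(Q)$, with $\int g\,dx=0$, such that
\begin{enumerate}
\item[\rm(i)] $|g|\le M_0$, and $|Kg|\le M_0$ on $\R^{n+1}\setminus\R^n$;
\item[\rm(ii)] $|Kg(Y)|<\eta$ whenever $\dist(Y,Q)\ge\eta$;
\item[\rm(iii)] $|\{x\in Q:|V(x)+K_+g(x)|<\eta\}|\ge|Q|/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend $V$ continuously to $\R^n$ with $|V|\le1$, and fix $L>2$ with $(L/2)^\tau\ge16$. Write $W_g:=V+K_+g$. Let $\mathcal A$ be the set of all $g\in C_c^\infty(Q)$ with integral zero such that
$$\sup_{\R^n}|W_g|<L,\qquad\sup_{\dist(Y,Q)\ge\eta}|Kg(Y)|<\eta.$$
Then $0\in\mathcal A$, and every $g\in\mathcal A$ satisfies (i) and (ii) with $M_0:=2(L+1)$. Put
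$$J(g):=\int_Q\Psi(W_g)\,dx,\qquad Z_g:=\{x\in Q:\ \eta\le|W_g(x)|\le L/2\}.$$
We claim that
\begin{equation}\label{gain}
\inf_{\mathcal A}J\le J(g)-\kappa\eta^\tau|Z_g|\qquad(g\in\mathcal A).
\end{equation}

Divide $Q$ into small congruent open cubes, and let $Q_i$ be those which meet $Z_g$. Choose $x_i\in Q_i\cap Z_g$, a wave $G_i$ given by Lemma \ref{wolff} for $z=W_g(x_i)$, and $\chi_i\in C_c^\infty(Q_i)$ with $0\le\chi_i\le1$. Let $g_k(x)$ be twice the last component of $\sum_i\chi_i(x)G_i(kx)$. The multiplier of $K_+$ is bounded, homogeneous of degree zero and continuous away from the origin. So dominated convergence on the Fourier side gives
$$K_+g_k-\sum_i\chi_i\,G_i(k\,\cdot)\to0\quad\text{uniformly on }\R^n\text{ as }k\to\infty.$$
Also, $g_k$ is bounded and tends weakly to zero. Hence $\int g_k\to0$, and $Kg_k\to0$ uniformly where $\dist(\cdot,Q)\ge\eta$. Subtracting a multiple of a fixed bump function, we may assume $\int g_k=0$.

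If the cubes are small, then $|W_g|+\sup|G_i|\le7L/8$ on $Q_i$. Thus $g+g_k\in\mathcal A$ for large $k$, and
$$\lim_{k\to\infty}J(g+g_k)=J(g)+\sum_i\int_{Q_i}\big[\langle\Psi(W_g(x)+\chi_i(x)G_i)\rangle-\Psi(W_g(x))\big]\,dx.$$
Let $\chi_i$ increase to $\chi_{Q_i}$, and then let the mesh tend to zero. Lemma \ref{wolff} and the uniform continuity of $\Psi$ on $\overline{B(0,L)}$ give \eqref{gain}.

Now choose $g\in\mathcal A$ with $J(g)\le\inf J+\min\{1,\kappa\eta^\tau/4\}|Q|$. By \eqref{gain}, $|Z_g|\le|Q|/4$. Since $\inf J\le J(0)\le|Q|$, we have $J(g)\le2|Q|$. As $\Psi(z)\ge8$ for $|z|\ge L/2$, the set $\{x\in Q:|W_g(x)|>L/2\}$ has measure at most $|Q|/4$. This proves (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
All implicit constants below depend only on $n$ and on the model fixed in Step 1.

\medskip
\noindent\emph{Step 1. The model.}
Let $\Sigma=\Sigma'\cup\Sigma''\subset B(0,1/2)$ be as follows. The surface $\Sigma'\subset\{x_{n+1}\le0\}$ bounds a smooth convex body of revolution about the $x_{n+1}$-axis, and contains a disc of $\R^n$ centered at $0$. The surface $\Sigma''\subset\{x_{n+1}>0\}$ is a sphere centered on the same axis.

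The field of a smooth density on $\Sigma$ is bounded and has continuous limits from either side of $\Sigma$. As we approach $0$ from above, the field of $\cH^n|_{\Sigma'}$ tends to a positive multiple of $e_{n+1}$, and that of $\cH^n|_{\Sigma''}$ tends to a negative multiple. Hence there is a positive density $f_0$ of total mass $1$, constant on each component of $\Sigma$, whose field tends to zero as we approach $0$ from above.

Put $\lambda:=\min f_0/(2M_0)$. Fix an open cube $Q\subset\R^n$ centered at $0$ and a number $t_0>0$, both small, so that:
\begin{itemize}
\item $3Q$ lies in the flat disc, and $3Q\times(0,3t_0]\subset B(0,1/2)\setminus\Sigma$;
\item the limit from above of the field of $f_0$ has modulus at most $\lambda/2$ on $\overline Q$.
\end{itemize}

\noindent\emph{Step 2. The construction.}
Fix an integer $m\ge1$ and the \emph{root} $B^m:=B(4^me_1,4^m/10)$. We construct finite families of balls $\cB_0=\{B^m\},\cB_1,\dots,\cB_m$. The balls of $\cB_k$ have a common radius $\ell_k$ and disjoint doubles. They carry masses $q_B>0$ with $\sum_{B\in\cB_k}q_B=1$.

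For $B\in\cB_k$, let $u_B:=q_B\ell_k^{-n}$. Let $T_B$ be the dilation and translation taking $B(0,1)$ to $B$, and let $\Sigma_B:=T_B\Sigma$. Call a measure $\nu=\sum_{B\in\cB_k}\nu_B$ \emph{$k$-admissible} if each $\nu_B$ is positive, is concentrated on $B$, and has mass $q_B$. We shall maintain the property
\begin{equation}\label{inv}
|K(\nu-\nu_B)|\le\lambda u_B/2\ \text{ on }B,\ \text{ for all $k$-admissible $\nu$ and all }B\in\cB_k.
\end{equation}
It is trivial for $k=0$. Suppose that it holds for some $k<m$.

Put the density $u_Bf_0\circ T_B^{-1}$ on each $\Sigma_B$. By \eqref{inv}, the limit from above of the total field at $T_Bx$, $x\in\overline Q$, equals $\lambda u_BV_B(x)$, where $V_B$ is continuous and $|V_B|\le1$. Let $g_B$ be given by Proposition \ref{correct} for $V_B$ and a small $\eta$. Let $\mu_B$ have density $u_B(f_0+\lambda g_B)\circ T_B^{-1}$ on $\Sigma_B$, and put $\mu:=\sum_B\mu_B$.

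Then $\mu$ is $k$-admissible. The density of $\mu_B$ is comparable to $u_B$, and $|K\mu_B|\ls u_B$ off $\Sigma_B$. There are only finitely many balls, so by (ii) and (iii) of Proposition \ref{correct} we can choose $\eta$ such that, for each $B$, the limit from above of $|K\mu|$ is less than $u_B/(3m)$ on a subset of $T_BQ$ of at least half its measure.

Divide $T_BQ$ into congruent cubes of side $\ep_k$, with $\ep_k/\ell_k$ small. Over each cube which meets that subset, place a sphere of radius $\ep_k/10$, centered at height $\ep_k$ above the center of the cube. Let $D_B$ be the union of these spheres. By continuity, if $\ep_k$ is small enough, then
$$\cH^n(D_B)\sim\ell_k^n,\qquad|K\mu|<u_B/(2m)\ \text{ on }D_B.$$

Next let $0<s_k\le\ep_k/100$ and $\ell_{k+1}:=\rho s_k$, where $\rho\in(0,1/100)$ will be fixed shortly. The \emph{children} of $B$ are the balls $B'=B(z',\ell_{k+1})$, where $z'$ runs over a maximal $s_k$-separated subset of $\Sigma_B$. The children of all $B\in\cB_k$ form $\cB_{k+1}$. Partition $\Sigma_B$ into Borel sets $S_{B'}$ with
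$$\Sigma_B\cap B(z',s_k/2)\subset S_{B'}\subset\overline{B(z',s_k)},$$
and put $q_{B'}:=\mu(S_{B'})$. Then $q_{B'}\sim u_Bs_k^n$ and $u_{B'}\sim\rho^{-n}u_B$.

Every $(k+1)$-admissible measure is $k$-admissible, and is obtained from $\mu$ by moving mass through distances at most $2s_k$. Hence, if $s_k$ is small enough,
\begin{equation}\label{small}
|K\nu|\le u_B/m\ \text{ on }D_B,\ \text{ for all $(k+1)$-admissible $\nu$ and all }B\in\cB_k.
\end{equation}

We check \eqref{inv} for $k+1$. Let $\nu$ be $(k+1)$-admissible and let $Y\in B'$, where $B'$ is a child of $B$ with center $z'$. Choose $Y^*$ with $|Y^*-z'|=\dist(Y^*,\Sigma_B)=s_k$. If $B''$ is another child of $B$, with center $z''$, then
$$|K(Y-y)-K(Y^*-y^*)|\ls s_k|z'-z''|^{-n-1}\qquad(y\in B'',\ y^*\in S_{B''}).$$
Multiplying by $q_{B''}$ and summing over $B''$ gives $O(u_B)$. The fields of $\mu_B$ and of $\mu|_{S_{B'}}$ at $Y^*$ are also $O(u_B)$. By \eqref{inv}, the mass outside $B$ contributes at most $\lambda u_B/2$ at $Y$. Therefore
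$$|K(\nu-\nu_{B'})(Y)|\ls u_B\sim\rho^nu_{B'},$$
with constants independent of $\rho$, $k$ and $m$. We fix $\rho$, once and for all, so small that \eqref{inv} follows and
\begin{equation}\label{geom}
\sum_{B'\text{ child of }B}\ell_{k+1}^n\le\tfrac12\ell_k^n.
\end{equation}
From now on, implicit constants may depend on $\rho$.

For $B\in\cB_m$, let $D_B:=\partial(\frac12B)$. Finally, let $E$ be the union of all the sets $D_B$, over all generations and all $m\ge1$. This is a locally finite union of disjoint spheres. For each ball $B$ of the construction, $E\cap2B$ consists of $D_B$ and the corresponding sets of its descendants, and is contained in $\frac34B$.

\medskip
\noindent\emph{Step 3. The set $E$ is regular.}
By \eqref{geom}, $\sigma(B)\sim\ell_k^n$ for $B\in\cB_k$. For $k<m$, let $A_B$ be the union of the sets $D_{B'}$ over the children $B'$ of $B$. The centers of the children are $s_k$-separated and $s_k$-dense in $\Sigma_B$, and $\ell_{k+1}\sim s_k$. Hence
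\begin{equation}\label{lower}
\sigma(A_B\cap B(y,r))\gs r^n\qquad(y\in\Sigma_B,\ 3s_k\le r\le\ell_k).
\end{equation}
For the same reason, a ball of radius $r\ge\ell_{k+1}/4$ meets the union of the children in a set of $\sigma$-measure $O(r^n)$. Also, $\sigma(D_B\cap B(x,r))\ls r^n$ for every ball $B(x,r)$.

Let $x\in E$ and $r>0$. For the upper bound, let $B\in\cB_k$ be the smallest ball of the construction which contains $x$ and has radius at least $4r$. Then $B(x,r)\subset B$. Either $B(x,r)$ meets no child of $B$, or $r>\ell_{k+1}/4$. In both cases $\sigma(B(x,r))\ls r^n$. If there is no such $B$, then $B(x,r)$ meets only roots of radius $O(r)$, and the same bound follows.

For the lower bound, let $x\in D_B$ with $B\in\cB_k$. The sphere containing $x$ gives $\sigma(B(x,r))\gs r^n$ for $r\le10\ep_k$, or for $r\le\ell_m$ if $k=m$. Applying \eqref{lower} to $B$ and to its ancestors gives the same bound for $10\ep_k\le r\le\ell_k$ (if $k<m$), and for $10s_j\le r\le\ell_j$ with $j<k$. The gaps $[\ell_{j+1},10s_j]$ have bounded ratio. When $r$ is a large multiple of $\ell_0$, the ball $B(x,r)$ contains a root of radius comparable to $r$. The remaining radii follow by monotonicity.

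\medskip
\noindent\emph{Step 4. The Dirichlet problem.}
We show that, for each $X\in\Omega$, there is a Borel set $A_X\subset E\cap B(X,C\delta(X))$ such that
\begin{equation}\label{hm}
\sigma(A_X)\gs\delta(X)^n,\qquad\omega^X(F)\gs\delta(X)^{-n}\sigma(F\cap A_X)\quad\text{for all Borel }F\subset E.
\end{equation}
Taking $F=E\setminus U$ then gives \eqref{BLhyp}. So $(D_p)$ holds for some $p$ by Lemma \ref{BL}, and $E$ is uniformly rectifiable by \eqref{AHMMT}.

Fix $F$ and let $w(X):=\omega^X(F)$. We use Harnack's inequality and the standard lower bound for the Poisson kernel of a smooth domain, in the following form.

\smallskip
\noindent(P) Suppose that a hypersurface is uniformly smooth at scale $r$ near its point $y$, and that $w\ge0$ is harmonic in a one-sided neighborhood of its part in $B(y,2r)$, of thickness comparable to $r$. Then, at points of this neighborhood whose distance to its boundary is comparable to $r$, the function $w$ is at least a constant times the average of its boundary values over the part of the hypersurface in $B(y,r)$.
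\smallskip

(a) If $S$ is one of the spheres of $E$ and has radius $t$, then no other point of $E$ lies within distance $2t$ of $S$. So (P) gives \eqref{hm} when $\dist(X,S)\le t$, with $A_X:=S\cap B(X,2\delta(X))$. It also gives $w\gs t^{-n}\sigma(F\cap S)$ on the concentric sphere of radius $2t$.

(b) For $B\in\cB_k$, we have
\begin{equation}\label{shell}
w\gs\ell_k^{-n}\sigma(F\cap D_B)\quad\text{on }\partial(\tfrac32B).
\end{equation}
If $k=m$, this follows from (a) and Harnack's inequality. Let $k<m$. For each sphere $S$ of $D_B$, lift the cube under $S$ to height $2\ep_k$. By (a) and Harnack's inequality, $w\gs\ep_k^{-n}\sigma(F\cap S)$ on the lifted cube. The box over $T_B(3Q)$ between the heights $2\ep_k$ and $3t_0\ell_k$ does not meet $E$. Hence (P) gives $w(T_B(t_0e_{n+1}))\gs\ell_k^{-n}\sigma(F\cap D_B)$. This point is joined to $\partial(\frac32B)$ by a Harnack chain of bounded length in the exterior of $\Sigma_B$, because $E\cap2B$ lies within $2\ep_k$ of $\Sigma_B$. This proves \eqref{shell}.

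(c) Let $B\in\cB_k$ with $k<m$, let $\mathbf n$ be the inner or the outer unit normal of $\Sigma_B$, and let $r_0$ be a small constant depending on the model. We claim that, for $y\in\Sigma_B$ and $r\in[10s_k,\ep_k/3]\cup[3\ep_k,r_0\ell_k]$,
\begin{equation}\label{sheet}
w(y+r\mathbf n(y))\gs r^{-n}\sigma\big(F\cap A_B\cap B(y,r/2)\big).
\end{equation}
The children are small compared with their mutual distances. So \eqref{shell} and Harnack's inequality give
$$w(y'+s_k\mathbf n(y'))\gs s_k^{-n}\sigma(F\cap D_{B'})\qquad(y'\in S_{B'}).$$
There is no point of $E$ between the surfaces parallel to $\Sigma_B$ at distances $s_k$ and $2\ep_k/3$. Applying (P) to the first of them proves \eqref{sheet} for $r\le\ep_k/3$.

The spheres of $D_B$ are also small compared with their mutual distances. Passing between them with a Harnack chain, we get, for all $y'\in\Sigma_B$,
$$w(y'+2\ep_k\mathbf n(y'))\sim w\big(y'+\tfrac{\ep_k}3\mathbf n(y')\big)\gs\ep_k^{-n}\sigma\big(F\cap A_B\cap B(y',\ep_k/6)\big).$$
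Now (P) on the parallel surface at distance $2\ep_k$, together with Fubini's theorem, proves \eqref{sheet} for $r\ge3\ep_k$.

(d) Let $X\in\Omega$ be a point not covered by (a). Suppose first that $X$ lies in none of the balls $\frac32B^m$. Then $\delta(X)\sim1+|X|$, and a Harnack chain of bounded length joins $X$ to some $\partial(\frac32B^m)$ with $4^m\sim\delta(X)$. So \eqref{shell} gives \eqref{hm}.

Otherwise, let $B\in\cB_k$ be the smallest ball of the construction with $X\in\frac32B$. If $k=m$, then $\delta(X)\sim\ell_m$, and \eqref{shell} applies again. If $k<m$, then $X$ lies outside $\frac32B'$ for all children $B'$, and outside the doubles of the balls bounded by the spheres of $D_B$. Consequently,
$$\delta(X)\sim\max\{\dist(X,\Sigma_B),s_k\}.$$
A Harnack chain of bounded length joins $X$ to a point $y+r\mathbf n(y)$ as in (c), with $r\sim\delta(X)$. Indeed, if $\dist(X,\Sigma_B)\le r_0\ell_k$, we move away from $\Sigma_B$ along a normal and go around the small balls just mentioned. If not, we use a chain in the component of $2B\setminus\Sigma_B$ containing $X$. Now \eqref{sheet} and \eqref{lower} give \eqref{hm}.

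\medskip
\noindent\emph{Step 5. Failure of \eqref{AP}.}
Fix $m\ge3$ and consider the families $\cB_k$ inside the root $B^m$. Let $f:=q_B/\sigma(D_B)$ on $D_B$ for $B\in\cB_m$, and $f:=0$ on the rest of $E$. The measure $f\sigma$ is $k$-admissible for every $k\le m$.

By \eqref{small}, $|Rf|\le u_B/m$ on $D_B$ when $B\in\cB_k$ and $k<m$. When $B\in\cB_m$, \eqref{inv} and the explicit field of a uniformly charged sphere give $|Rf|\ls u_B$ on $D_B$. Since $u_B\sigma(D_B)\sim q_B$,
$$\int_{B^m}|Rf|\,d\sigma\ls\sum_{k<m}\sum_{B\in\cB_k}\frac{q_B}m+\sum_{B\in\cB_m}q_B=2.$$

Choose $x\in E\cap B^m$ and put $h:=f-\psi_{x,\ell_0}$. This function is bounded, is supported in $\frac34B^m$, and has integral zero. So $h\in H^1(E)$ and $\|h\|_1\le2$. The $L^2$ bound for $R$ gives $\int_{B^m}|R\psi_{x,\ell_0}|\,d\sigma\ls1$. At $y\in E\setminus B^m$, cancellation gives $|Rh(y)|\ls\ell_0|y-4^me_1|^{-n-1}$. Therefore
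$$\|h\|_1+\|Rh\|_1\ls1,\quad\text{uniformly in }m.$$

On the other hand, the support $U$ of $f$ satisfies $\sigma(U)\ls2^{-m}\ell_0^n$, by \eqref{geom}. Lemma \ref{test} with $\gamma=2/m$ yields
$$1=\int_Uf\,d\sigma\ls m^{-1}\|h\|_{H^1(E)}+e^{m/2}2^{-m}.$$
Thus $\|h\|_{H^1(E)}\gs m$ for large $m$, and \eqref{AP} fails. Consequently \eqref{RC} and \eqref{FS} both fail, and Theorem \ref{t3} is proved.
\end{proof}

\end{document}
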